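\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\ch}{\operatorname{ch}}

\title{Exponential Multiplicities of Symmetric Group Character Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We show that, for all large $n$, the symmetric group $S_n$ has $e^{\gamma\sqrt n}$ different character degrees, each shared by at least $e^{0.566\sqrt n}$ irreducible characters, where $\gamma>0$ is a constant. The logarithm of the largest multiplicity of a degree therefore has order exactly $\sqrt n$. This disproves a conjecture of Craven that the multiplicities are polynomially bounded. In the other direction, we prove that no multiplicity exceeds $p(n)^{1-\delta}$ for some constant $\delta>0$, and that the number of different degrees is $p(n)^{1-o(1)}$, where $p(n)$ is the partition function. The proofs study the prime factorization of the hook product of a random partition.

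\section{Introduction}

Craven \cite{craven1} proved that, if $k$ and $\ell$ are fixed and $n$ is large, then $S_n$ has $k$ different degrees that each belong to at least $\ell$ irreducible characters. Our main theorem allows both $k$ and $\ell$ to be exponential in $\sqrt n$. Put
\[ \alpha=-\log(\sqrt e-1),\qquad \beta=2\int_0^\alpha\frac{y\,dy}{1+e^y},\qquad \kappa=2\sqrt\beta=0.5665\ldots.\]

\begin{thm}\label{main} There is a constant $\gamma>0$ such that, for every $\varepsilon>0$ and all sufficiently large $n$, there are at least $e^{\gamma\sqrt n}$ integers each of which is the degree of at least $e^{(\kappa-\varepsilon)\sqrt n}$ irreducible characters of $S_n$.
\end{thm}

There are only $p(n)$ irreducible characters, and $\log p(n)\sim\pi\sqrt{2n/3}$, so both exponents are best possible up to constant factors. Write $m(n)$ for the largest number of irreducible characters of $S_n$ with a common degree.

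\begin{thm}\label{mult} There is a constant $\delta>0$ such that, for all sufficiently large $n$,
\[ p(n)^{0.22}\leq m(n)\leq p(n)^{1-\delta}.\]
\end{thm}

The function $m(n)$ arose in Moret\'o's work \cite{moreto} on Brauer's Problem 1, which required the statement $m(n)\to\infty$ proved in \cite{craven1}. Craven later made his construction quantitative \cite{craven2}, obtaining $m(n)\geq 2^i$ for $n\geq 3\cdot 81^i$ and $i$ large. This bound, roughly $n^{0.158}$, is the best earlier one that we know. He also conjectured in \cite{craven2} that $m(n)$ is at most a fixed power of $n$, and Theorem \ref{mult} shows that this is false. The largest multiplicity for $A_n$ is within a factor $5/2$ of $m(n)$ (see \cite{craven2}), so its logarithm also has order $\sqrt n$.

A more recent conjecture of Craven \cite{craven3} is that, for fixed $j$ and large $n$, any prescribed number of irreducible characters of $S_n$ can be found with the same restriction to $S_j$. This one is true, in a strong form.

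\begin{cor}\label{restrict} Fix $j$ and $\varepsilon>0$. For all sufficiently large $n$, there are at least $e^{(\kappa-\varepsilon)\sqrt n}$ irreducible characters of $S_n$ with the same restriction to $S_j$.
\end{cor}

The upper bound in Theorem \ref{mult} is a special case of the next result, which says that characters of large multiplicity are exceptional.

\begin{thm}\label{distinct} For every $\varepsilon>0$ there is $\delta>0$ such that, for all sufficiently large $n$, any set of at least $p(n)^{1-\delta}$ irreducible characters of $S_n$ has at least $p(n)^{1-\varepsilon}$ different degrees. In particular, $S_n$ has $p(n)^{1-o(1)}$ different character degrees.
\end{thm}

By the Hook Length Formula, the character labelled by a partition $\lambda$ has degree $n!/\Pi(\lambda)$, where $\Pi(\lambda)$ is the product of the hook numbers. The equal degrees in \cite{craven1,craven2} come from \emph{clusters}: sets of partitions with a common multiset of hook numbers. We double the exponent in Craven's bound for these, and show that they cannot give more than polynomial growth.

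\begin{thm}\label{cluster} There is a constant $c>0$ such that the largest cluster of partitions of $n$ has size between $cn^{\log2/\log 9}$ and $(8n+1)^{0.617}$.
\end{thm}

Theorem \ref{main} thus needs a different source of coincidences. There are about $2^t$ partitions whose boundary has length $t$, and their hook products involve only the primes below $t$. For a typical such prime, the exponent fluctuates by about $\sqrt t$. Most of the hook products therefore lie in a set of size about $(\sqrt t)^{t/\log t}=e^{t/2}$, and $\sqrt e<2$. This pigeonhole argument is in the spirit of Erd\H os's work \cite{erdos} on popular values of Euler's function. Weighting the partitions suitably gives the constant $\kappa$.

To produce many \emph{different} degrees, and to prove Theorem \ref{distinct}, we need a result in the opposite direction. This is the Recovery Theorem: a stretch of the boundary of a random partition is nearly determined by the rest of the boundary together with the hook product.

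We have not shown that $\log m(n)/\sqrt n$ converges. We expect that it does, with limit $\kappa$, but our upper bound is far from this, and we do not make $\gamma$ or $\delta$ explicit.

\section{Definitions and Preliminaries}\label{prelim}

A \emph{bead sequence} is a sequence $x=(x_i)_{i\in\mathbb Z}$ of zeros and ones, with $x_i=1$ for all sufficiently negative $i$ and $x_i=0$ for all sufficiently positive $i$. The site $i$ is a \emph{bead} if $x_i=1$, and a \emph{gap} otherwise. Counting the gaps to the left of each bead gives the parts of a partition $\lambda(x)$. Two sequences give the same partition exactly when they are translates. The hook numbers of $\lambda(x)$ are the differences $j-i$, where $i$ is a gap and $j>i$ is a bead (see \cite[\S2.7]{jk}). Write $\Pi(x)$ for their product. The exponent of a prime $p$ in $\Pi(x)$ is
\begin{equation}\label{Vp} V_p(x)=\sum_{i<j}v_p(j-i)\,(1-x_i)\,x_j,\end{equation}
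where $v_p$ is the $p$-adic valuation.

The \emph{charge} and \emph{energy} of $x$ are
\[ \ch(x)=\sum_{i>0}x_i-\sum_{i\leq0}(1-x_i),\qquad \en(x)=\sum_{i>0}(i-\tfrac12)x_i+\sum_{i\leq0}(\tfrac12-i)(1-x_i).\]
Each partition comes from exactly one sequence of each charge, and
\[ |\lambda(x)|=\en(x)-\ch(x)^2/2.\]
Indeed, this holds for the empty partition, and moving a bead one step to the right adds $1$ to both sides.

A \emph{product measure} is a probability measure on bead sequences under which the $x_i$ are independent. Our basic example is the Fermi--Dirac measure $\mu_N$, familiar from the study of random partitions (compare \cite{vershik}). It is defined for real $N>0$ by
\[ \mu_N(x_i=1)=\frac1{1+e^{(i-1/2)/N}}.\]
Thus $\mu_N(x)=e^{-\en(x)/N}/Z_N$, where
\[ \log Z_N=\sum_i\log\bigl(1+e^{-|i-1/2|/N}\bigr)=(\pi^2/6+o(1))N.\]

For a set $J$ of sites, $x_J$ is the restriction of $x$ to $J$, and $\mu_J$ is the corresponding marginal of a measure $\mu$. We write $\Ent$ for Shannon entropy, with natural logarithms, and $I(\cdot\,;\cdot)$ for mutual information. Their standard properties can be found in \cite{ct}.

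\begin{lem}\label{cond} Let $\mu$ be a product measure, let $F$ be a finite set with $\mu(F)=e^{-\Delta}$, and let $X$ have the law of $\mu$ conditioned on $F$. Let $J$ be a finite set of sites. Then:
\begin{enumerate}
\item[(i)] $\Ent(X_J\mid X_{J^c})\geq\E[-\log\mu_J(X_J)]-\Delta$;
\item[(ii)] $I(X_J;X_{J^c})\leq\Delta$;
\item[(iii)] if $\rho_j(X)$ is the conditional probability that $X_j=1$, given $X_{J^c}$ and all $X_i$ with $i>j$, then
\[ 2\sum_{j\in J}\bigl(\E|\rho_j(X)-\mu(x_j=1)|\bigr)^2\leq\Delta.\]
\end{enumerate}
\end{lem}
\begin{proof} The relative entropy of the law of $X$ with respect to $\mu$ is $\Delta$. By the chain rule, the law of $X_J$ given $X_{J^c}$ has average relative entropy at most $\Delta$ with respect to $\mu_J$. This is (i). Part (ii) follows because $\Ent(X_J)\leq\E[-\log\mu_J(X_J)]$. For (iii), apply the chain rule again along $J$ from right to left, and use Pinsker's inequality.
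\end{proof}

Sections \ref{secmart}--\ref{secrec} prove the Recovery Theorem and deduce Theorem \ref{distinct}. Theorem \ref{main} is proved in Sections \ref{secprep} and \ref{secmain}; a reader interested only in the lower bound for $m(n)$ can go there directly. Section \ref{secclus} deals with clusters.

\section{The Martingale Lemma}\label{secmart}

Suppose that a linear system approximately determines each unknown from the preceding ones. The next lemma shows that it has few zero-one solutions.

\begin{lem}[Martingale Lemma] Consider a system of real linear equations in $z_1,\dots,z_L$. Suppose that, for each $i$, some linear combination of the equations has coefficient $w_{i,j}$ on $z_{i+j}$ for $0\leq j\leq L-i$; its coefficients on $z_1,\dots,z_{i-1}$ are arbitrary. Put
\[ \delta_i=(w_{i,0}-1)^2+\sum_{j\geq1}w_{i,j}^2.\]
Then the system has at most $\exp\sqrt{L\sum_i\delta_i}$ solutions in $\{0,1\}^L$.
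\end{lem}
\begin{proof} We may assume that there is such a solution. Let $Z$ be a uniformly random one, and put
\[ \xi^{(i)}=\E[Z\mid Z_1,\dots,Z_i]-\E[Z\mid Z_1,\dots,Z_{i-1}]\in\mathbb R^L.\]
These are martingale differences, so $\sum_i\E\|\xi^{(i)}\|^2=\E\|Z-\E Z\|^2\leq L/4$.

The vector $\xi^{(i)}$ solves the homogeneous system, and its first $i-1$ coordinates vanish. Hence $\sum_{j\geq0}w_{i,j}\xi^{(i)}_{i+j}=0$, and the Cauchy--Schwarz inequality gives $(\xi^{(i)}_i)^2\leq\delta_i\|\xi^{(i)}\|^2$. Taking expectations,
\[ \E\operatorname{Var}(Z_i\mid Z_1,\dots,Z_{i-1})\leq\delta_i\,\E\|\xi^{(i)}\|^2.\]
A bit with mean $q$ has entropy at most $2\log(\sqrt q+\sqrt{1-q})\leq2\sqrt{q(1-q)}$, by Jensen's inequality. The chain rule and Cauchy--Schwarz now give
\[ \Ent(Z)\leq2\sum_i\sqrt{\delta_i\,\E\|\xi^{(i)}\|^2}\leq\sqrt{L\sum_i\delta_i}.\qedhere\]
\end{proof}

\section{The Resampling Lemma}\label{secres}

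Fix an integer $A$ and a continuous function $\varphi:[0,A]\to(0,1)$. We call a sequence of triples $(L,\mu,F)$, with $L$ an integer tending to infinity, \emph{$A$-admissible} (with profile $\varphi$) if
\begin{itemize}
\item $\mu$ is a product measure with $\mu(x_i=1)=\varphi(i/L)+o(1)$, uniformly for $1\leq i\leq AL$; and
\item $F$ is a finite set of bead sequences with $\mu(F)=e^{-o(L)}$.
\end{itemize}
Given such a sequence, $X$ has the law of $\mu$ conditioned on $F$, and $W=\{1,\dots,L\}$.

For a prime $p>L$, put $M_p(x)=V_p(x)-V_p(x^0)$, where $x^0$ is obtained from $x$ by removing all beads in $W$. No two sites of $W$ are congruent modulo $p$, so (\ref{Vp}) gives
\begin{equation}\label{Mp} M_p(x)=\sum_{i\in W}x_i\sum_{h\geq1}v_p(hp)\,(1-x_{i-hp}-x_{i+hp}).\end{equation}
This is linear in $x_W$. For an integer $a\geq3$, let $\mathbf M_a(x)$ be the list of the $M_p(x)$ for primes $p$ with $(a-1)L<p<(a+1)L$.

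We shall resample $X$ on an interval and subtract the resulting values of $M_p$. This produces linear equations for $X_W$ whose supports end at different places, and to these the Martingale Lemma applies. The advantage of such a staircase of equations is known in compressed sensing as spatial coupling \cite{djm}, although we use no results from that subject.

\begin{lem}[Resampling Lemma] Take an $A$-admissible sequence, and fix integers $r\geq1$ and $3\leq a<A$. There is an interval $J\subseteq(aL,(a+1)L]$ with the following property. Let $X^1,\dots,X^{2r}$ agree with $X$ outside $J$, and be conditionally independent copies of $X$ given $X_{J^c}$. If $O^s=(X^s_J,\mathbf M_a(X^s))$, then
\[ \Ent(X_W\mid O^1,\dots,O^{2r})\leq\bigl(2/\sqrt r+o(1)\bigr)L.\]
\end{lem}
\begin{proof} Implied constants may depend on $A$, $\varphi$ and $r$. We take $J=(aL,b]$, where the integer $b\in((a+\frac12)L,(a+1)L]$ will be chosen at the end. All estimates are uniform in $b$.

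\medskip\noindent\emph{Step 1: comparison with independent bits.} Define $\rho_j$ as in Lemma \ref{cond}(iii) for the whole interval $(aL,(a+1)L]$, and put $\theta_j=\E|\rho_j(X)-\mu(x_j=1)|$. These numbers do not depend on $b$, and $\sum_j\theta_j=o(L)$ by that lemma and Cauchy--Schwarz.

Take variables $U^s_j$, uniform on $[0,1]$, independent of each other and of $X$. Construct $X^s_J$ from right to left, setting $X^s_j=1$ exactly when $U^s_j\leq\rho_j(X^s)$. This gives the required joint law. Put $q=\varphi(b/L)$ and $v=2q(1-q)$, so that $v$ is bounded away from zero. Let $B^s_j$ be the indicator of the event $U^s_j\leq q$. For $1\leq s\leq r$ and $1\leq d\leq L^{11/12}$, define
\[ u^s_d=X^s_{b+1-d}-X^{r+s}_{b+1-d},\qquad g^s_d=B^s_{b+1-d}-B^{r+s}_{b+1-d},\]
and put $u^s_d=0$ for $d\leq0$. The $g^s_d$ are independent, with mean $0$ and variance $v$. Moreover,
\begin{equation}\label{indep} (g^1_d,\dots,g^r_d)\text{ is independent of }(u^s_c,g^s_c)_{s\leq r,\ c<d}.\end{equation}
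Let $\eta_d$ be the probability that $u^s_d\neq g^s_d$; it is the same for each $s$. By continuity of $\varphi$, we have $\eta_d\leq2\theta_{b+1-d}+o(1)$. Hence the quantity
\[ \bar\eta_d=\eta_d+\frac1d\sum_{1\leq c<d}\eta_c\]
has average $o(1)$ over the choices of $b$, uniformly in $d$.

\medskip\noindent\emph{Step 2: the equations.} Let $p$ be a prime with $(a-1)L<p<(a+1)L$. Since $a\geq 3$, we have $2p>(a+1)L$, so the only sites in (\ref{Mp}) that can lie in $J$ are the sites $i+p$. Therefore
\begin{equation}\label{system} \sum_{i\in W}\bigl(X^s_{i+p}-X^{r+s}_{i+p}\bigr)X_i=M_p(X^{r+s})-M_p(X^s)\qquad(1\leq s\leq r).\end{equation}
A coefficient vanishes unless $i+p\in J$. Thus (\ref{system}) is a linear system for $X_W$ that is determined by $O^1,\dots,O^{2r}$.

For $i\in W$, put
\[ D_i=\{d: L^{2/3}<d\leq L^{11/12},\ b+1-i-d\text{ is prime}\},\qquad \sigma_i=\sum_{d\in D_i}\frac1d.\]
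By Huxley's theorem \cite{huxley}, for any fixed $\tau>7/12$ the interval $(y-h,y]$ contains $(1+o(1))h/\log y$ primes, uniformly for $y^\tau\leq h\leq y/2$. Partial summation gives
\[ \sigma_i=\tfrac{11}{12}-\tfrac23+o(1)=\tfrac14+o(1),\]
uniformly in $i$. For $d\in D_i$ and large $L$, the prime $p=b+1-i-d$ lies between $(a-1)L$ and $(a+1)L$, and the coefficient of $X_{i+j}$ in (\ref{system}) is $u^s_{d-j}$. We may therefore apply the Martingale Lemma with
\[ w_{i,j}=\frac1{rv\sigma_i}\sum_{s=1}^r\sum_{d\in D_i}\frac{g^s_d\,u^s_{d-j}}d.\]

\medskip\noindent\emph{Step 3: the errors.} For fixed $j\geq1$, the terms of this sum are pairwise orthogonal, by (\ref{indep}). Also $\E(g^s_du^s_c)^2=v\,\E(u^s_c)^2\leq v(v+\eta_c)$ for $1\leq c<d$. Hence
\[ \sum_{j\geq1}\E w_{i,j}^2\leq\frac1{rv\sigma_i^2}\sum_{d\in D_i}\frac1{d^2}\sum_{1\leq c<d}(v+\eta_c)\leq\frac1{r\sigma_i}+O\Bigl(\sum_{d\in D_i}\frac{\bar\eta_d}d\Bigr).\]
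Let $w'_i$ be obtained from $w_{i,0}$ by replacing each $u^s_d$ with $g^s_d$. It has mean $1$ and variance $O(\sum_{d\in D_i}d^{-2})=o(1)$. The difference $|w_{i,0}-w'_i|$ is bounded, and its mean is $O(\sum_{d\in D_i}\eta_d/d)$, so the same bound holds for its mean square. Altogether,
\[ \E\delta_i\leq\frac4r+o(1)+O\Bigl(\sum_{d\in D_i}\frac{\bar\eta_d}d\Bigr).\]
There are $O(L/\log L)$ primes below $AL$, so each $d$ belongs to $O(L/\log L)$ of the sets $D_i$. Thus
\[ \sum_{i\in W}\E\delta_i\leq\Bigl(\frac4r+o(1)\Bigr)L+O\Bigl(\frac L{\log L}\sum_{1\leq d\leq L^{11/12}}\frac{\bar\eta_d}d\Bigr).\]
By Step 1 the last term has average $o(L)$ over $b$. Choose $b$ so that it is $o(L)$.

The entropy in the statement is at most the expected logarithm of the number of zero-one solutions of (\ref{system}). By the Martingale Lemma and Jensen's inequality, this is at most $\sqrt{L\sum_i\E\delta_i}\leq(2/\sqrt r+o(1))L$.
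\end{proof}

\section{The Recovery Theorem}\label{secrec}

The Resampling Lemma uses $2r$ observations, whereas a hook product supplies only one. A single observation still removes a fixed proportion of the uncertainty in $X_W$, and we can repeat this with many different ranges of primes.

\begin{thm}[Recovery Theorem] For every $\varepsilon>0$ there is an integer $A$ such that, along any $A$-admissible sequence, whatever its profile,
\[ \Ent\bigl(X_W\mid X_{W^c},\Pi(X)\bigr)\leq(\varepsilon+o(1))L.\]
\end{thm}
\begin{proof} Choose integers $r$ and $Q$ with $2/\sqrt r+2r/Q\leq\varepsilon$, and put $A=2Q+2$. For odd $a$ with $1\leq a<A$, let $Y_a$ be the list of the $\mathbf M_{a'}(X)$ with $a'$ odd and $a<a'<A$. Put
\[ h_a=\Ent(X_W\mid X_{W^c},Y_a).\]
Then $0\leq h_1\leq h_3\leq\dots\leq h_{2Q+1}\leq L$. Since $X_{W^c}$ and $\Pi(X)$ determine every $M_p(X)$, it suffices to bound $h_1$.

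Fix an odd $a$ with $3\leq a<A$. Take $J$ and $O^s$ from the Resampling Lemma, and let $R$ be the restriction of $X$ to the complement of $W\cup J$. Every prime used in $Y_a$ exceeds $(a+1)L$. By (\ref{Mp}), therefore, $Y_a$ is a function of $X_{J^c}=(X_W,R)$. The $O^s$ are conditionally independent and identically distributed given $X_{J^c}$, so
\begin{align*} h_a-\bigl(2/\sqrt r+o(1)\bigr)L&\leq\Ent(X_W\mid R,Y_a)-\Ent(X_W\mid R,Y_a,O^1,\dots,O^{2r})\\
&=I(X_W;O^1,\dots,O^{2r}\mid R,Y_a)\\
&\leq2r\,I\bigl(X_W;X_J,\mathbf M_a(X)\mid R,Y_a\bigr)\\
&=2r\bigl(I(X_W;X_J\mid R,Y_a)+h_a-h_{a-2}\bigr).\end{align*}
By Lemma \ref{cond}(ii), $I(X_W;X_J\mid R,Y_a)\leq I(X_J;X_{J^c})=o(L)$. These estimates hold for each of the $Q$ values of $a$, and for at least one of them $h_a-h_{a-2}\leq L/Q$. For that value, $h_1\leq h_a\leq(2/\sqrt r+2r/Q+o(1))L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distinct}] Suppose that the theorem fails for some $\varepsilon$. Then, along a sequence of $n\to\infty$, there are sets $F$ of $p(n)^{1-o(1)}$ partitions of $n$ with fewer than $p(n)^{1-\varepsilon}$ hook products. Regard $F$ as a set of bead sequences of charge $0$, and put $N=\sqrt{6n}/\pi$. Then $n/N=\pi^2N/6$ and $\log p(n)\sim\pi^2N/3$, so
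\[ \mu_N(F)=|F|e^{-n/N}/Z_N=e^{-o(N)}.\]
Let $X$ be uniform on $F$, which is the law of $\mu_N$ conditioned on $F$.

Fix $K\geq1$, put $L=2\lceil K^2N\rceil$, and let $W'=(-L/2,L/2]$. After translating the sites by $L/2$, the triples $(L,\mu_N,F)$ are $A$-admissible for every $A$, with profile $1/(1+e^{K^2(2y-1)})$. The Recovery Theorem, with $K^{-3}$ in place of $\varepsilon$, gives
\[ \Ent\bigl(X_{W'}\mid X_{(W')^c},\Pi(X)\bigr)\leq(2/K+o(1))N.\]
The entropy of $X_{(W')^c}$ is at most its cross-entropy against the marginal of $\mu_{KN}$. Since $\en(X)=n$, this yields
\[ \Ent(X_{(W')^c})\leq\frac n{KN}+\sum_{i\notin W'}e^{-|i-1/2|/(KN)}=\Bigl(\frac{\pi^2}{6K}+2Ke^{-K}+o(1)\Bigr)N.\]
As $K$ is arbitrary, $\Ent(X\mid\Pi(X))=o(N)$. Hence $\Ent(\Pi(X))=\log|F|-o(N)$, and $\Pi$ takes $p(n)^{1-o(1)}$ values on $F$. This is a contradiction.
\end{proof}

\section{Preparing for the Proof: A Truncated Measure}\label{secprep}

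In the count sketched in the introduction, each random site adds $1/2$ to the logarithm of the number of hook products. A site at distance $yN$ from the origin adds $\log(1+e^{-y})$ to $\log Z_N$. We therefore keep only the sites with $y\leq\alpha$, since $\log(1+e^{-\alpha})=1/2$. Integration by parts gives
\begin{equation}\label{parts} 2\int_0^\alpha\log(1+e^{-y})\,dy=\alpha+\beta.\end{equation}
We must also reach weight exactly $n$ without introducing many new primes. Define $N$ by $\beta N^2=n-n^{4/5}$, and put $T=\lfloor\alpha N\rfloor$. We call $(-T,T]$ the \emph{window}.

\begin{prop}\label{trunc} For all large $n$ there are a product measure $\nu$, a subset $\Omega$ of its support, and an integer $t\geq2T$ with $t=(2\alpha+o(1))N$, such that:
\begin{enumerate}
\item[(i)] $\nu$ agrees with $\mu_N$ on the window, and is deterministic outside it;
\item[(ii)] the members of $\Omega$ give distinct partitions of $n$, and all have the same probability;
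\item[(iii)] $\nu(\Omega)\gg N^{-2}$ and $|\Omega|=e^{(\alpha+2\beta+o(1))N}$;
\item[(iv)] for each sequence in the support of $\nu$, all hook numbers are less than $2t$, and those outside the first row are less than $t$.
\end{enumerate}
\end{prop}
\begin{proof} Fill the window according to $\mu_N$, put beads at all sites to its left, and for now put gaps at all sites to its right. The energy has mean $\beta N^2+O(N)$ and variance $O(N^3)$. The charge has mean $0$ and variance $O(N)$. By Chebyshev's inequality, with probability at least $1/2$ the energy is $\beta N^2+O(N^{3/2})$ and the charge is $O(N^{1/2})$. There are $O(N^2)$ such pairs of values, so one of them, $(E_0,c_0)$ say, has probability $\gg N^{-2}$. By (\ref{parts}), each filling with this energy has probability
\[ e^{-E_0/N}\prod_{-T<i\leq T}\bigl(1+e^{-|i-1/2|/N}\bigr)^{-1}=e^{-(\alpha+2\beta+o(1))N}.\]

A filling with values $(E_0,c_0)$ has $g=T-c_0$ gaps in the window, and gives a partition of $n_0=E_0-c_0^2/2$. Note that $n-n_0=n^{4/5}+O(n^{3/4})$. Write $n-n_0=sg+s'$ with $0\leq s'<g$, so that $1\leq s=O(N^{3/5})$. Now place $s$ further beads, at the sites
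\[ T+1,\ \dots,\ T+s-1\quad\text{and}\quad T+s+s'.\]
Let $\nu$ be the law of the random window with these fixed surroundings, and let $\Omega$ correspond to the fillings with values $(E_0,c_0)$. On $\Omega$ the new beads add $sg+s'$ to the weight, and the charge is constant. This proves (i)--(iii).

Put $t=2T+s$. Every gap lies to the right of $-T$, and the last bead corresponds to the first row. Since $s'<2T$, part (iv) follows.
\end{proof}

\section{Counting Hook Products: The Proof of Theorem \ref{main}}\label{secmain}

We keep the notation of Proposition \ref{trunc}. The first lemma below produces large multiplicities, and the second spreads them over many degrees.

\begin{lem}\label{few} For large $n$ there is a subset $\Omega'\subseteq\Omega$, with $|\Omega'|\geq|\Omega|/2$, on which $\Pi$ takes at most $e^{(\alpha+o(1))N}$ values.
\end{lem}
\begin{proof} We work on the support of $\nu$. The hook numbers in a row are distinct, so Proposition \ref{trunc}(iv) shows that $V_p\in\{0,1\}$ for $t\leq p<2t$, and that $V_p=0$ for $p\geq2t$.

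Let $p<t$. By (\ref{Vp}), changing one bit in the window changes $V_p$ by at most
\[ 2\sum_{1\leq h<2t}v_p(h)\leq\frac{4t}{p-1}\leq\frac{8t}p.\]
McDiarmid's inequality \cite{mcd} states that a function of at most $t$ independent variables, each of which can change it by at most $C$, differs from its mean by more than $yC\sqrt t$ with probability at most $2e^{-2y^2}$. Take $y=\log t$. Outside a set of measure at most $2te^{-2(\log t)^2}=o(N^{-2})$, we have
\[ |V_p-\E_\nu V_p|\leq\frac{8t^{3/2}\log t}p\qquad\text{for all primes }p<t.\]
Let $\Omega'$ be the part of $\Omega$ on which these inequalities hold. It contains at least half of $\Omega$, by Proposition \ref{trunc}(ii) and (iii). Since $\Pi$ is determined by the $V_p$, the prime number theorem gives
\[ \log|\Pi(\Omega')|\leq\sum_{t\leq p<2t}\log2+\sum_{p<t}\log\frac{17t^{3/2}\log t}p=\frac{3t}2-t+o(t)=(\alpha+o(1))N.\qedhere\]
\end{proof}

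Since $2\beta N\sim\kappa\sqrt n$, the pigeonhole principle already shows that
\[ m(n)\geq\frac{|\Omega'|}{|\Pi(\Omega')|}\geq e^{(\kappa-o(1))\sqrt n}.\]

\begin{lem}\label{spread} There is a constant $\gamma_0>0$ such that, for all large $n$ and every integer $D$, we have $\nu(\Pi=D)\leq e^{-\gamma_0N}$.
\end{lem}
\begin{proof} Otherwise, along a sequence of $n\to\infty$, there are subsets $F$ of the support of $\nu$ on which $\Pi$ is constant, with $\nu(F)=e^{-o(N)}$. Take $A$ from the Recovery Theorem with $\varepsilon=1/3$, and put $L=\lfloor T/A\rfloor$. The triples $(L,\nu,F)$ are $A$-admissible, with profile $1/(1+e^{\alpha y/A})$. As $\Pi(X)$ is constant,
\[ \Ent(X_W\mid X_{W^c})\leq(1/3+o(1))L.\]
Under $\nu$, however, a bit in the window takes each value with probability at most $1/(1+e^{-\alpha})=e^{-1/2}$. Lemma \ref{cond}(i) gives $\Ent(X_W\mid X_{W^c})\geq(1/2-o(1))L$, a contradiction.
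\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Call a value of $\Pi$ \emph{popular} if it is taken by at least $|\Omega'|/(2|\Pi(\Omega')|)$ members of $\Omega'$. Each popular value gives a degree of multiplicity at least $e^{(\kappa-o(1))\sqrt n}$. The popular values account for at least half of $\Omega'$, and hence for measure at least $\nu(\Omega)/4\gg N^{-2}$. By Lemma \ref{spread} there are $\gg N^{-2}e^{\gamma_0N}$ of them. Any positive $\gamma<\gamma_0/\sqrt\beta$ will therefore do.
\end{proof}

The lower bound in Theorem \ref{mult} follows, because $\kappa/(\pi\sqrt{2/3})=0.2208\ldots$. The upper bound follows from Theorem \ref{distinct} with $\varepsilon=1/2$.

\begin{proof}[Proof of Corollary \ref{restrict}] Let $g\in S_j$, and let $C$ be its conjugacy class in $S_n$, so that $|C|\leq n^j$. For an irreducible character $\chi$, the central character value $|C|\chi(g)/\chi(1)$ is an integer of absolute value at most $|C|$. Hence the characters of any one degree have at most $(2n^j+1)^{p(j)}=e^{o(\sqrt n)}$ different restrictions to $S_j$. Now apply Theorem \ref{main} with $\varepsilon/2$.
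\end{proof}

\section{Alternating Polynomials: The Proof of Theorem \ref{cluster}}\label{secclus}

Call a polynomial \emph{alternating} if its constant term is $1$ and its non-zero coefficients are, in order, $1,-1,1,\dots,-1,1$. Given a partition $\lambda$, translate its bead sequence $x$ so that the first gap is at site $1$, and put
\[ f_\lambda(z)=\sum_i(x_i-x_{i+1})z^i.\]
This is a bijection from partitions to alternating polynomials.

\begin{lem}\label{auto} If $H(\lambda)$ is the multiset of hook numbers of $\lambda$, then
\[ f_\lambda(z)f_\lambda(z^{-1})=1+(z-2+z^{-1})\sum_{h\in H(\lambda)}(z^h+z^{-h}).\]
\end{lem}
\begin{proof} For $h\in\mathbb Z$ put $G_h=\sum_i(1-x_i)x_{i+h}$. The coefficient of $z^h$ on the left is $G_{h-1}-2G_h+G_{h+1}$. We have $G_0=0$. For $h>0$, the number $G_h$ is the multiplicity of $h$ in $H(\lambda)$, and $G_{-h}=G_h+\sum_i(x_i-x_{i+h})=G_h+h$. The identity follows by comparing coefficients.
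\end{proof}

Thus two partitions have the same hook numbers exactly when they have the same $f(z)f(z^{-1})$. Expanding the identity at $z=1$ also shows that, if a product of alternating polynomials is alternating, then the weights of the corresponding partitions add.

For the lower bound we use a variant of Craven's enveloping partition, which in this language is multiplication by a trinomial. Suppose that $f$ and $g$ are alternating, and that consecutive exponents of $g$ differ by more than $\deg f$. Then $fg$ is alternating, and $f$ is its part of degree at most $\deg f$. Put $d_0=0$, $a_j=d_{j-1}+1$ and $d_j=d_{j-1}+2a_j+1$, so that $d_j=O(3^j)$. For $1\leq j\leq k$, choose one of the mutually reciprocal trinomials
\[ 1-z^{a_j}+z^{2a_j+1},\qquad 1-z^{a_j+1}+z^{2a_j+1}.\]
By induction, the $2^k$ products are distinct alternating polynomials of degree $d_k$. By Lemma \ref{auto} they form a cluster, of weight $\sum_ja_j(a_j+1)=O(9^k)$.

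Now put $t=d_k+1$, and multiply all of them by the polynomial of the partition $((2t+1)^u,t^v)$, where $u,v\geq t$. Its consecutive exponents differ by $t$, $v$, $t+1$ and $u$, so we again have a cluster of size $2^k$. The added weight $u(2t+1)+vt$ can be any integer that is at least $5t^2+t$, as $t$ and $2t+1$ are coprime. So there is an absolute constant $C$ such that every $n\geq C\cdot9^k$ has a cluster of size $2^k$. This proves the lower bound.

For the upper bound we adapt the argument of Lemke, Skiena and Smith \cite{lss} for sets with equal multisets of differences. For a monic polynomial $\psi$ with $\psi(0)\neq0$, let $\psi^*$ be the monic polynomial whose roots are the inverses of those of $\psi$. Let $\lambda$ be a partition of $n$, and let $s$ be the number of monic irreducible factors $\psi$ of $f_\lambda$ with $\psi\neq\psi^*$, counted with multiplicity.

Any member of a cluster containing $\lambda$ has a monic polynomial $f$ with $ff^*=f_\lambda f_\lambda^*$. A factor with $\psi=\psi^*$ has the same multiplicity in $f$ as in $f_\lambda$. A pair $\psi\neq\psi^*$ of total multiplicity $j$ in $f_\lambda$ can occur in $f$ in $j+1\leq2^j$ ways. Hence the cluster has size at most $2^s$.

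The Mahler measure of a monic polynomial is the product of $\max(1,|\zeta|)$ over its roots $\zeta$. By Smyth's theorem \cite{smyth}, a monic irreducible integer polynomial with $\psi(0)\neq0$ and $\psi\neq\psi^*$ has Mahler measure at least $\theta=1.3247\ldots$, the real root of $z^3-z-1$. By Landau's inequality, the Mahler measure of $f_\lambda$ is at most the Euclidean norm of its coefficients. This norm is $\sqrt{2d+1}$, where $d$ is the number of distinct parts of $\lambda$. Since $d(d+1)/2\leq n$, we obtain $\theta^s\leq(8n+1)^{1/4}$, and so
\[ 2^s\leq(8n+1)^{\log2/(4\log\theta)}\leq(8n+1)^{0.617}.\]
This completes the proof of Theorem \ref{cluster}.

\end{document}
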